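\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\F{\mathcal F}
\def\D{\mathcal D}
\def\cO{\mathcal O}
\def\J{\mathcal J}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\ep{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}

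\begin{document}
\title{Viehweg hyperbolicity for leaf spaces of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base of a smooth fibration between projective manifolds is of general type if the total space is, or if the relative canonical bundle is big. We prove that this remains true when the fibres are replaced by the leaves, compact or not, of a Riemannian holomorphic foliation of any codimension. As a consequence we obtain a structure theorem for all such foliations on manifolds of general type: the leaf closures are the fibres of a submersion onto an orbifold of general type, and on each of them the foliation is transversely a bounded symmetric domain. Direct images do not exist in this setting. We replace them by a Bochner formula in an adiabatic limit and by a theory of volumes on the leaf space.
\end{abstract}

\maketitle
\tableofcontents

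\section{Introduction}

Since the work of Viehweg and Zuo \cite{VZ02,VZ03}, the base of a smooth family with enough canonical positivity has been known to behave like a hyperbolic variety. On the analytic side, Deng, Lu, Sun and Zuo \cite{DLSZ} proved the big Picard theorem for such bases. On the birational side, Viehweg conjectured that the base of a maximally varying family is of log general type. This was proved by Patakfalvi \cite{Pat} for compact bases, and by Campana--P\u aun \cite{CP} and Popa--Schnell \cite{PS17} in general; see \cite{CZ} for stacks. Park \cite{Park} reached the same conclusion when the total space is of log general type.

One theorem in this circle of ideas has no base. Popa and Schnell \cite{PS14} showed that every holomorphic one-form on a manifold of general type has a zero. A one-form without zeros defines a foliation whose leaves may be dense, and whose leaf space is flat. Their theorem thus excludes a non-hyperbolic ``base'' which is not a variety. This suggests the following.

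\begin{ques}\label{ques}
Is the hyperbolicity of base spaces a special case of a property of leaf spaces?
\end{ques}

We answer this for the foliations whose leaves stay at constant distance from each other, as the fibres of a smooth fibration do for a suitable metric. Let $\F$ be a regular holomorphic foliation of rank $r\ge1$ and codimension $q\ge 1$ on a connected projective manifold $X$ of dimension $n$. Put
\[
N=T_X/T_\F,\qquad K_\F=\det T_\F^*,\qquad K_N=\det N^*,\qquad\text{so that } K_X=K_\F+K_N .
\]
A tensor is \emph{basic} if it is locally pulled back from the local leaf spaces. The foliation is \emph{Riemannian} if $N$ has a basic Hermitian metric. This metric can then be chosen K\"ahler (Lemma~\ref{lem:av}), and we call its fundamental form a \emph{transverse K\"ahler form}.

\begin{defi}
A Riemannian foliation is \emph{transversely of general type} if $K_N-\beta$ is pseudoeffective for some transverse K\"ahler form $\beta$.
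\end{defi}

For a smooth fibration $X\to Y$, this says that $Y$ is of general type.

\subsection{The Viehweg--Zuo inequality and Viehweg hyperbolicity}
The proofs for fibrations have two steps. The first produces symmetric differentials on the base from Hodge bundles. The second turns them into positivity of the canonical bundle, by the minimal model program on the base or by an algebraicity theorem for foliations on it. Neither step makes sense on a non-Hausdorff leaf space. Our substitute for the first is the following inequality.

\begin{thmx}[Transverse Viehweg--Zuo inequality]\label{thm:VZ}
Let $\omega$ be a transverse K\"ahler form for $\F$, and let $\rho\ge0$ be a basic $(1,1)$-form with $\Ric\omega\ge-\rho$. Let $\lambda\ge0$, and let $\beta\ge0$ be a closed basic $(1,1)$-form such that $K_\F+\lambda K_N-\beta$ is big. Then
\[
\int_X\beta\wedge\omega^{q-1}\wedge\eta^r\le(r+\lambda)\int_X\rho\wedge\omega^{q-1}\wedge\eta^r
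\]
for every closed semipositive $(1,1)$-form $\eta$ which is positive along the leaves.
\end{thmx}

The proof plays a Koszul complex against a Nakano type vanishing theorem, as Migliorini \cite{Mig} and Kov\'acs \cite{Kov} did for fibrations. The new point is that, once the transverse directions are stretched, only the transverse \emph{trace} of the curvature matters.

Combining Theorem~\ref{thm:VZ} with a study of volumes gives our main theorem.

\begin{thmx}[Viehweg hyperbolicity for leaf spaces]\label{thm:main}
Let $\F$ be a Riemannian holomorphic foliation on a projective manifold $X$. If $K_X$ or $K_\F$ is big, then $\F$ is transversely of general type.

More precisely, let $\lambda\ge0$ and let $\beta$ be a transverse K\"ahler form. If $K_\F+\lambda K_N-\beta$ is big, then $q(r+\lambda)K_N-\beta$ is pseudoeffective.
\end{thmx}

For fibrations, Theorem~\ref{thm:main} recovers the results above for compact bases and fibres of general type. For the kernel of a one-form, it recovers the theorem of \cite{PS14} quoted above. None of these results is used in the proof.

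\begin{corx}\label{cor:sub}
Let $\F$ be a Riemannian holomorphic foliation on a projective manifold $X$. If $K_\F$ is big, then $X$ is of general type. If $K_\F$ is ample, then every invariant subvariety of dimension $>r$ has a resolution on which the induced foliation is transversely of general type.
\end{corx}

\begin{proof}
For the first claim, $K_X$ is the sum of the big class $K_\F$ and the pseudoeffective class $K_N$. For the second, the canonical embedded resolution of the subvariety has invariant centres (Section~\ref{sec:mod}). The strict transform therefore carries a Riemannian foliation. Its canonical bundle is the pull-back of $K_\F$, which is big.
\end{proof}

\subsection{The structure of Riemannian foliations}
Besides fibrations, there is a second source of Riemannian foliations on manifolds of general type. A compact quotient of a product $\D\times\D'$ of bounded symmetric domains is foliated by the images of the factors $\{z\}\times\D'$, and the leaves are dense if the lattice is irreducible. Our last theorem says that, transversely, these two sources account for everything.

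\begin{thmx}[Structure theorem]\label{thm:str}
Let $\F$ be a Riemannian holomorphic foliation on a projective manifold $X$ of general type, and let $\tilde X$ be the universal cover.
\begin{enumerate}
\item The closures of the leaves are the fibres of a holomorphic submersion $f:X\to Y$ onto a compact K\"ahler orbifold with big canonical bundle.
\item There are a bounded symmetric domain $\D$, a representation $\varrho:\pi_1(X)\to\Aut(\D)$ and a $\varrho$-equivariant holomorphic map $h:\tilde X\to\D$, such that $(f,h):\tilde X\to Y\times\D$ is a submersion defining the lift of $\F$. The closure of the image of $\varrho$ contains $\Aut^\circ(\D)$.
\end{enumerate}
Either $Y$ or $\D$ may be a point. In particular, if $\pi_1(X)$ is amenable, then all leaves are compact.
\end{thmx}

Decompositions of this kind go back to Nadel \cite{Nad} and Frankel \cite{Fra}, for universal covers of canonically polarized manifolds. For K\"ahler foliations they were obtained by Touzet \cite{Tou} and Claudon--Touzet \cite{ClT}, under a sign assumption on the transverse Ricci form. Theorem~\ref{thm:str} makes no assumption on the transverse curvature. Its proof follows the same general pattern, starting from the singular metric given by Theorem~\ref{thm:main}.

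Our answer to Question~\ref{ques} has two limitations. The foliation must be Riemannian. It must also be regular on a compact manifold, so degenerating families and the non-compact bases of \cite{DLSZ} are not treated.

\subsection{Outline}
Section~\ref{sec:rec} recalls Molino's theory and develops an averaging procedure for plurisubharmonic functions. Theorem~\ref{thm:VZ} is proved in Section~\ref{sec:VZ}, Theorem~\ref{thm:main} in Section~\ref{sec:vol}, and Theorem~\ref{thm:str} in Section~\ref{sec:str}.

\subsection{Notation}
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and normalize curvature forms so that they represent Chern classes. Line bundles, divisors and closed forms are identified with their classes in $H^{1,1}(X,\R)$. We write $\alpha\preceq\alpha'$ if $\alpha'-\alpha$ is pseudoeffective. A form is \emph{horizontal} if its contraction with every vector tangent to $\F$ vanishes. A class is \emph{basic} if it contains a smooth closed basic form; a product of $q+1$ basic classes vanishes. Pull-backs by modifications are often omitted from the notation.

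\section{Recollections on Riemannian foliations}\label{sec:rec}

Throughout this section $\F$ is Riemannian, and $\eta$ is a closed semipositive $(1,1)$-form which is positive along the leaves.

\subsection{The theorems of Molino and El Kacimi-Alaoui}
Fix a basic Hermitian metric on $N$, with fundamental form $g$. We use the following results; see \cite[Chapters 4, 5 and Appendix D]{Mol} for the first two and \cite{EK} for the third.

\begin{itemize}
\item[(M1)] The foliation lifts to the unitary frame bundle $Q\to X$ of $N$. The closures of the lifted leaves are the fibres of a smooth fibre bundle $\varpi:Q\to \bar Q$. They project onto the leaf closures of $\F$, and these partition $X$.
\item[(M2)] There is a local system $\fg$ of finite dimensional real Lie algebras on $X$, whose sections are Killing fields on the local leaf spaces. It is the Lie algebra of the closure of the holonomy pseudogroup. Its values at a point span the tangent space of the leaf closure modulo that of the leaf.
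\item[(E)] Let $\omega$ be a transverse K\"ahler form and $F$ a smooth basic function. For suitable constants $c,c'$, the equations
\[
(\omega+dd^c\varphi)^q=c\,e^F\omega^q,\qquad \tr_\omega dd^c f=F-c'
\]
have smooth basic solutions, with $\omega+dd^c\varphi$ transverse K\"ahler.
\end{itemize}

Statement (E) requires that $\omega^q$ is not the differential of a basic form. This holds because $\int\omega^q\wedge\eta^r>0$. By Stokes' formula, $c'$ is the mean of $F$ for $\omega^q\wedge\eta^r$.

Note also that a smooth function $F$ is basic if $dd^cF$ is. Indeed, Stokes' formula then gives $\int dF\wedge d^cF\wedge\omega^q\wedge\eta^{r-1}=0$.

\subsection{Averaging}
A horizontal form $u$ is an equivariant vector valued function on $Q$, and it is basic if and only if this function factors through $\varpi$. Give $Q$ the product of $g^q\wedge\eta^r$ and the Haar measure. Let $\Av u$ be the mean of $u$ over the fibres of $\varpi$. The operator $\Av$ preserves smoothness and positivity, and it is continuous on $L^1$. By Fubini's theorem,
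\begin{equation}\label{eq:fub}
\int_X\Av u\wedge\zeta\wedge\eta^r=\int_X u\wedge\zeta\wedge\eta^r\qquad\text{for basic }\zeta.
\end{equation}

For a real $(1,1)$-form $\chi$ on $X$, let $\chi^h$ be the horizontal $(1,1)$-form such that
\[
\chi^h\wedge\zeta\wedge\eta^r=\chi\wedge\zeta\wedge\eta^r
\]
for all horizontal $\zeta$ of degree $2q-2$. Then $\chi^h=\chi$ if $\chi$ is horizontal, and $\eta^h$ is $r+1$ times the quotient form induced by $\eta$ on $N$.

\begin{lem}\label{lem:av}
Let $\chi$ be a closed real $(1,1)$-form, and $\vartheta$ a closed basic one with $\chi^h\le\vartheta$.
\begin{enumerate}
\item If $\eta$ is K\"ahler, then $\Av(\eta^h)$ is a transverse K\"ahler form.
\item If $\varphi$ is $\chi$-plurisubharmonic, then $\vartheta+dd^c\Av\varphi\ge0$.
\item Let $\gamma$ be a basic class such that $\gamma+\chi$ is nef. For every transverse K\"ahler form $\omega_0$, the class $\gamma+\vartheta+\omega_0$ contains a transverse K\"ahler form. In particular $\gamma+\vartheta$ is nef.
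\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $\beta=\Av(\eta^h)$ is basic and positive on $N$. For basic $\zeta$ of degree $2q-3$,
\[
\int\beta\wedge d\zeta\wedge\eta^r=\int d\zeta\wedge\eta^{r+1}=0,
\qquad\text{hence}\qquad \int d\beta\wedge\zeta\wedge\eta^r=0 .
\]
Taking for $\zeta$ the transverse Hodge star of $d\beta$ gives $d\beta=0$.

(2) The function $\Av\varphi$ is an $L^1$ limit of smooth basic functions. So $S=\vartheta+dd^c\Av\varphi$ is a limit of smooth basic forms, and it suffices to test its positivity against $\zeta\wedge\eta^r$, with $\zeta\ge0$ horizontal of bidegree $(q-1,q-1)$. By \eqref{eq:fub} we may replace $\zeta$ by $\Av\zeta$, and so assume that $\zeta$ is basic. Then
\[
\int dd^c\Av\varphi\wedge\zeta\wedge\eta^r=\int\varphi\,dd^c\zeta\wedge\eta^r\ge-\int\chi\wedge\zeta\wedge\eta^r\ge-\int\vartheta\wedge\zeta\wedge\eta^r .
\]

(3) Let $\theta\in\gamma$ be basic. Choose a K\"ahler form $\chi_0$ with $\chi_0^h\le\omega_0/2$, and a smooth $\varphi$ with $\theta+\chi+\chi_0+dd^c\varphi\ge0$. Then apply (2).
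\end{proof}

In particular, a pseudoeffective basic class contains a basic closed positive current.

\subsection{Invariant modifications}\label{sec:mod}
A subvariety or an ideal sheaf is \emph{invariant} if it is locally pulled back from the local leaf spaces. An \emph{invariant modification} $\pi:X'\to X$ is a composition of blow-ups with smooth invariant centres. Locally it is the product of a plaque and a modification of the leaf space. So $\F$ lifts to a regular foliation with tangent bundle $\pi^*T_\F$, whose normal bundle $N'$ satisfies
\[
K_{N'}=\pi^*K_N+K_{X'/X}.
\]
The canonical principalization of an ideal commutes with local analytic isomorphisms \cite{Wlo}, and in particular with flows tangent to $\F$. Hence an invariant ideal is principalized by an invariant modification, on which its divisor and the exceptional divisor together have simple normal crossings. The same argument applies to embedded resolution.

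\begin{lem}\label{lem:blow}
The line bundle of a smooth invariant divisor has a basic Hermitian metric. If $\beta$ is a transverse K\"ahler form and $\pi$ is an invariant modification, then $\pi^*\beta-E_0$ contains a transverse K\"ahler form for some effective exceptional $\R$-divisor $E_0$.
\end{lem}

\begin{proof}
It suffices to treat the blow-up of one invariant submanifold $Z$, allowing $Z$ to be a divisor. Let $E=(s)$ be its inverse image. Fix $R>0$ small. For $x$ in a local leaf space, let $k_x(y)$ be the Bergman kernel function of the holomorphic functions on the geodesic ball $B(x,3R)$ which vanish on $Z$ and are $L^2$ for $\beta^q$. Put
\[
k(y)=\int c\big(d(x,y)^2\big)\,k_x(y)\,\beta^q(x),
\]
where $c\ge0$ is smooth, $c(0)>0$, and $c=0$ on $[R^2,\infty)$. The construction commutes with holomorphic isometries preserving $Z$. So $k$ is a basic function on $X$.

Locally on the blow-up, $\pi^*k_x/|s|^2$ is smooth and positive. By the Cauchy estimates, its derivatives are bounded uniformly in $x$. Hence $\pi^*k$ is the squared norm of $s$ for a basic metric on $\cO(E)$. Along $Z$, the function $k$ induces a Hermitian metric on the normal bundle. So the curvature $\Theta$ of $\cO(E)$ is negative on the fibres of $E\to Z$, and $\pi^*\beta-\delta\Theta$ is transverse K\"ahler for small $\delta>0$.
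\end{proof}

Thus the lifted foliation is Riemannian. On $X'$ we always use the form $\pi^*\eta$ in the role of $\eta$. The operation $\chi\mapsto\chi^h$ then commutes with pull-back.

\begin{lem}\label{lem:lelong}
In Lemma~\ref{lem:av}(2), put $T=\chi+dd^c\varphi$ and $S=\vartheta+dd^c\Av\varphi$. Let $\Gamma$ be a smooth invariant prime divisor on an invariant modification $\pi:X'\to X$. Then $\pi^*T$ and $\pi^*S$ have the same generic Lelong number along $\Gamma$.
\end{lem}

\begin{proof}
Let $\omega_0$ be transverse K\"ahler on $X'$. Averaging cut-off functions gives smooth basic functions $0\le c_k\le1$ which tend pointwise to the characteristic function of $\Gamma$. Put $\zeta_k=c_k\omega_0^{q-1}$. Fubini's theorem for $\varpi$, over the invariant open set where $\pi$ is an isomorphism, gives
\[
\int\pi^*(\varphi-\Av\varphi)\,dd^c\zeta_k\wedge\eta^r=0 .
\]
Hence $\int\pi^*(T-S)\wedge\zeta_k\wedge\eta^r=\int\pi^*(\chi-\vartheta)\wedge\zeta_k\wedge\eta^r$, which tends to $0$. By Siu's decomposition, the left side tends to the difference of the two Lelong numbers times $\int_\Gamma\omega_0^{q-1}\wedge\eta^r>0$.
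\end{proof}

\subsection{Multiplier ideals}
For a closed positive current $T$ with local potentials $\varphi$, let $\J(T)$ be the ideal of germs $f$ such that $|f|^2e^{-\varphi}$ is integrable. We say that a current \emph{has the singularities of an ideal} $(f_1,\dots,f_k)$ if its local potentials are $\log\sum|f_j|^2+O(1)$. We need Demailly's approximation theorem \cite{Dem92} with a loss of positivity independent of the class, so we recall the proof.

\begin{lem}\label{lem:dem}
There is a K\"ahler form $\chi$ on $X$ with the following property. For every closed positive $(1,1)$-current $T$, the class $T+\chi$ contains a closed positive current with the singularities of $\J(T)$. If $\J(T)$ becomes $\cO(-E)$ on a modification $\mu$, then $\mu^*T\ge[E]$, and $\mu^*(T+\chi)-E$ is nef.
\end{lem}

\begin{proof}
Take coordinate balls $B_i=\{|z_i|<3\}$, relatively compact in their charts, such that the balls of radius $1$ cover $X$. Write $T=\theta+dd^c\varphi$, and $\theta=dd^cp_i$ on $B_i$. Let $k_i$ be the Bergman kernel function of $B_i$ with weight $e^{-p_i-\varphi}$, and put $u_i=\log k_i-p_i$. As in \cite{Dem92}, $\log k_i$ has the singularities of $\J(T)$, and $u_i\ge\varphi-O(1)$ by the Ohsawa--Takegoshi theorem. This gives $\mu^*T\ge[E]$.

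Let $x$ satisfy $|z_i|,|z_j|<2$. Let $V\subset B_i\cap B_j$ be a ball of fixed radius around $x$. Apply H\"ormander's estimate with the additional weight $n\log|z_i-x|^2+|z_i|^2$. It shows that $k_i(x)$ is comparable to the Bergman kernel function of $V$ at $x$, with constants independent of $T$. On $V$ we have $p_i-p_j=\log|h|^2$ for an invertible holomorphic function $h$. Hence $u_i\le u_j+C$ at $x$, with $C$ independent of $T$.

It follows that $u=\max\{u_i-C|z_i|^2:\ |z_i|<2\}$ is $(\theta+\chi)$-plurisubharmonic for a fixed K\"ahler form $\chi$. It has the required singularities. Finally, $\mu^*(T+\chi)-E$ contains a positive current with bounded potentials, so it is nef.
\end{proof}

\begin{cor}\label{cor:fuj}
Let $S$ be a basic closed positive current in a basic class $\gamma$, and let $\omega_0$ be a transverse K\"ahler form. There are an invariant modification $\mu$ and an effective invariant $\Q$-divisor $E$ such that $\mu^*S\ge[E]$ and $\mu^*(\gamma+\omega_0)-E$ is nef. The union of $E$ and the exceptional divisor has simple normal crossings.
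\end{cor}

\begin{proof}
Choose $k$ with $\chi^h\le k\omega_0$. Principalize the invariant ideal $\J(kS)$, apply Lemmas~\ref{lem:dem} and~\ref{lem:av}(3), and divide by $k$.
\end{proof}

\section{The Viehweg--Zuo inequality via an adiabatic limit}\label{sec:VZ}

\subsection{Proof of Theorem~\ref{thm:VZ}}
Suppose that the inequality fails. By (E), there are a smooth basic function $f$ and a constant $c>0$ such that
\begin{equation}\label{eq:f}
\tr_\omega\big(\beta-(r+\lambda)\rho+dd^cf\big)=c .
\end{equation}

\subsubsection*{The metrics}
The big class $K_\F+\lambda K_N-\beta$ contains a K\"ahler current $\theta+dd^c\psi_0$ with analytic singularities \cite{Dem92}. Here $\psi_0\le-1$ is smooth on a Zariski open set $X^\circ$ and tends to $-\infty$ at its boundary. Put
\[
\psi=\psi_0-\delta\log(-\psi_0),\qquad \chi=\beta+\theta+dd^c\psi .
\]
For small $\delta>0$, the form $\chi$ is K\"ahler on $X^\circ$, and $\chi-\beta$ dominates a K\"ahler form of $X$. It is complete, because the exhaustion $\log(-\psi_0)$ has bounded gradient. For $R>0$ we use the complete K\"ahler metric
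\[
\Omega=\chi+R\,\omega
\]
on $X^\circ$. It is the restriction of a closed positive current on $X$, so it has finite volume \cite{Bou}.

Since $-\Ric\omega$ represents $K_N$, there is a smooth metric on $K_\F$ with curvature $\beta+\theta+\lambda\Ric\omega+dd^cf$. Multiply it by $e^{-\psi}$. The dual metric on $K_\F^{-1}$ is then bounded by a smooth one. Give $N$ the metric $\omega$. For $0\le j\le r$, the bundle $V_j=S^jN^*\otimes K_\F^{-1}$ has curvature $-\chi-B$ on $X^\circ$, where
\[
B=\lambda\Ric\omega+dd^cf-\Theta(S^jN^*).
\]
This is a horizontal form with values in endomorphisms, and it is smooth on all of $X$.

Because $\omega$ is transversely K\"ahler, $\tr_\omega\Theta(N)$ is the Ricci endomorphism. Its trace and each of its eigenvalues are at least $-\tr_\omega\rho$. So \eqref{eq:f} gives
\begin{equation}\label{eq:B}
\tr_\omega B+\tr_\omega\beta\ge c .
\end{equation}

\subsubsection*{The curvature estimate}
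We claim that, for $R$ large, the operator $[\Theta(V_j),\Lambda_\Omega]$ is bounded below by a positive constant on $V_j$-valued forms of total degree $r$.

At a point of $X^\circ$, let $H$ be the $\chi$-orthogonal complement of $T_\F$. Choose an $\omega$-orthonormal basis of $H$ which diagonalizes $\chi$, with eigenvalues $x_1,\dots,x_q$. Then $\sum x_a\ge y:=\tr_\omega\beta$. The eigenvalues of $\chi$ with respect to $\Omega$ are $1$, repeated $r$ times, and $\nu_a=x_a/(x_a+R)$. Note that $\sum\nu_a\ge y/(y+R)$.

On a monomial $dz_I\wedge d\bar z_J$ with $|I|+|J|=r$, the operator $[-\chi,\Lambda_\Omega]$ is multiplication by
\[
\sum_{a}\nu_a+\sum_{a\in I}(1-\nu_a)+\sum_{a\in J}(1-\nu_a),
\]
where $a$ runs over the indices belonging to $H$. This equals $\sum\nu_a$ on the span $\mathcal U$ of the monomials without such indices. It is at least $1$ on $\mathcal U^\perp$.

The self-adjoint operator $[-B,\Lambda_\Omega]$ has norm at most $C/R$, with $C$ independent of $R$ and of the point. As $B$ is horizontal, this operator preserves $\mathcal U$, and acts there as
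\[
\tr_\Omega B=\sum_a\frac{B_{a\bar a}}{x_a+R}=\frac1R\sum_a(1-\nu_a)B_{a\bar a}\ge\frac1R\Big(\tr_\omega B-C\sum_a\nu_a\Big).
\]
So the full operator is at least $1-C/R$ on $\mathcal U^\perp$. On $\mathcal U$ it is at least
\[
\Big(1-\frac CR\Big)\frac y{y+R}+\frac1R\tr_\omega B\ \ge\ \frac cR-O(R^{-2}),
\]
by \eqref{eq:B} and because $y$ is bounded. This proves the claim.

Fix such an $R$. By the Bochner--Kodaira--Nakano inequality on the complete manifold $X^\circ$ \cite[VIII.4]{Dem}, every $\bar\partial$-closed $L^2$ form of bidegree $(r-j,j)$ with values in $V_j$ is the $\bar\partial$ of an $L^2$ form. For $j=0$, such a form is zero.

\subsubsection*{The Koszul complex}
Put $C_j=\Omega_X^{r-j}\otimes V_j$. The inclusion $N^*\subset\Omega^1_X$ gives an exact complex of vector bundles on $X$,
\[
0\to C_r\xrightarrow{\ \kappa\ }C_{r-1}\xrightarrow{\ \kappa\ }\cdots\xrightarrow{\ \kappa\ }C_0\xrightarrow{\ \kappa\ }\cO_X\to0 .
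\]
Choose successively smooth $C_j$-valued $(0,j)$-forms $u_j$ on $X$ with $\kappa u_0=1$ and $\kappa u_j=\bar\partial u_{j-1}$. Then $\bar\partial u_r=0$. The $u_j$ are bounded for our metrics, hence $L^2$. The maps $\kappa:C_j\to C_{j-1}$ are bounded, because $\Omega\ge R\omega$.

We can therefore write $u_r=\bar\partial v_r$ with $v_r$ in $L^2$. Then $u_{r-1}-\kappa v_r$ is $\bar\partial$-closed and $L^2$, so it equals $\bar\partial v_{r-1}$ with $v_{r-1}$ in $L^2$, and so on. At the last step, $u_0-\kappa v_1$ is a holomorphic $L^2$ section of $C_0$, hence zero. But its image under $\kappa$ is $1$. This contradiction proves Theorem~\ref{thm:VZ}.\qed

\subsection{The inequality in cohomology}\label{sec:set}
We fix the following data until the end of Section~\ref{sec:vol}. Let $\eta$ be a K\"ahler form with the property of Lemma~\ref{lem:dem}. Let $\beta$ be a transverse K\"ahler form with $\eta^h\le\beta$. Let $\ep>0$ and $\lambda\ge0$ be such that
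\[
K_\F+\lambda K_N-\ep\beta\quad\text{is big.}
\]
Put $\gamma_t=K_N+t\beta$, and let $\tau$ be the least $t\in\R$ for which $\gamma_t$ is pseudoeffective. For basic classes on an invariant modification $X'$, we write
\[
\alpha_1\cdots\alpha_q=\int_{X'}\alpha_1\wedge\dots\wedge\alpha_q\wedge\eta^r .
\]

\begin{prop}\label{prop:slope}
Let $t>\max(\tau,0)$, and let $a$ be a nef basic class on an invariant modification $X'$. Then
\[
\ep\,\beta\cdot a^{q-1}\le(r+\lambda)\,(K_{N'}+t\beta)\cdot a^{q-1}.
\]
\end{prop}

\begin{proof}
We prescribe the Ricci form, as in Enoki's argument \cite{Eno}. Neither side changes when $X'$ is replaced by a higher invariant modification. By Lemma~\ref{lem:blow}, $K_{N'}+t\beta\succeq\omega_0$ for some transverse K\"ahler form $\omega_0$. So by Corollary~\ref{cor:fuj} we may assume that
\[
K_{N'}+t\beta=P+\sum e_iE_i,
\]
with $P$ nef and basic, $e_i\ge0$, and $E_i=(s_i)$ smooth invariant divisors. By Lemma~\ref{lem:av}(3) and continuity, we may assume that $a$ contains a transverse K\"ahler form $\omega$.

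Give $\cO(E_i)$ a basic metric with $|s_i|\le1$ and curvature $\Theta_i$. Fix $\delta'>0$ and a transverse K\"ahler form $P'$ in the class $P+\delta'\omega$. For $0<\delta<1$, put
\[
\rho_\delta=P'+\sum e_i\big(\Theta_i+dd^c\log(|s_i|^2+\delta)\big),\qquad f_\delta=C\sum_i\frac{\delta}{|s_i|^2+\delta}.
\]
Then $\rho_\delta+f_\delta\omega\ge0$, for a constant $C$ independent of $\delta$.

There is a smooth basic function $F$ with $\Ric\omega-dd^cF=t\beta+\delta'\omega-P'-\sum e_i\Theta_i$. By (E), we find $\omega_\delta=\omega+dd^c\varphi_\delta$ such that
\[
\omega_\delta^q=c_\delta\,e^F\prod(|s_i|^2+\delta)^{e_i}\,\omega^q,\qquad\sup\varphi_\delta=-1.
\]
Its Ricci form is $t\beta+\delta'\omega-\rho_\delta\ge-(\rho_\delta+f_\delta\omega)$. The class $K_\F+\lambda K_{N'}-\ep\beta$ is big on $X'$. So Theorem~\ref{thm:VZ} gives
\[
\frac{\ep}{r+\lambda}\,\beta\cdot a^{q-1}\le(K_{N'}+t\beta+\delta'a)\cdot a^{q-1}+\int f_\delta\,\omega\wedge\omega_\delta^{q-1}\wedge\eta^r .
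\]
It remains to show that the last integral tends to $0$ with $\delta$; we then let $\delta'\to0$.

The ratio $\omega_\delta^q/\omega^q$ is bounded above uniformly in $\delta$, and Yau's $C^0$ estimate applies. Indeed, put $w=-\varphi_\delta$ and integrate $w^{p-1}(\omega_\delta^q-\omega^q)\wedge\eta^r$ by parts. As $w$ is basic, this gives $\|\nabla w^{p/2}\|_{L^2}^2\le Cp\,\|w^{p/2}\|_{L^2}^2$ for $p\ge2$. The $L^2$ norm of $w$ is bounded by compactness of normalized quasi-plurisubharmonic functions. Moser iteration on $X'$ then bounds $\varphi_\delta$ uniformly.

By the Chern--Levine--Nirenberg inequality \cite[III.3]{Dem}, the integrals
\[
\int-\log|s_i|^2\;\omega\wedge\omega_\delta^{q-1}\wedge\eta^r
\]
are therefore bounded. We conclude with the inequality
\[
\frac\delta{|s_i|^2+\delta}\le\sqrt\delta+\frac{2\log|s_i|^2}{\log\delta}.\qedhere
\]
\end{proof}

\section{Viehweg hyperbolicity via transverse volumes}\label{sec:vol}

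We keep the data of Section~\ref{sec:set}. For a basic class $\gamma$ on $X$, put
\[
\vol_b(\gamma)=\sup a^q,
\]
where $a$ runs over the nef basic classes $a\preceq\gamma$ on invariant modifications of $X$. If there is no such class, put $\vol_b(\gamma)=0$. Intersection numbers of nef classes are monotone for $\preceq$, so $\vol_b(\gamma)$ is finite. If $\vol_b(\gamma)>0$, then $\gamma$ is pseudoeffective.

We shall apply Proposition~\ref{prop:slope} to classes $a$ which nearly compute $\vol_b(\gamma_t)$. For this we must show that $(K_{N'}+t\beta)\cdot a^{q-1}$ is close to $a^q$. Lemma~\ref{lem:orth} treats the contribution of $\gamma_t-a$, and Proposition~\ref{prop:special} that of $K_{X'/X}$.

\subsection{The Morse inequality and orthogonality}
The volume of a pseudoeffective class is the supremum of $\int T_{ac}^n$ over its closed positive currents $T$. For a nef class it is the top self-intersection \cite{Bou}. Witt Nystr\"om \cite{WN} proved that nef $(1,1)$-classes on a projective manifold satisfy
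\begin{equation}\label{eq:WN}
\vol(\alpha-\alpha')\ge\int\alpha^n-n\int\alpha^{n-1}\wedge\alpha'.
\end{equation}

\begin{lem}\label{lem:morse}
Let $a,b$ be nef basic classes on an invariant modification $X'$, with $a-b\preceq\gamma$. Then $\vol_b(\gamma)\ge a^q-q\,a^{q-1}\cdot b$.
\end{lem}

\begin{proof}
Call the right side $M$; we may assume $M>0$. It suffices to prove $\vol_b(\gamma+2\delta\beta)\ge M$ for all $\delta>0$. Indeed, one then applies this to $b+2\delta\beta$ and $\gamma-2\delta\beta$, and lets $\delta\to0$. By Lemma~\ref{lem:blow}, there is a transverse K\"ahler form $\omega_0\preceq\delta\beta$ on $X'$.

For $0<s<\delta$, put $L=a+s\eta-b$. Products of $q+1$ basic classes vanish, so \eqref{eq:WN} gives
\[
\vol(L)\ge\binom nq s^r\big(M-O(s)\big).
\]
In particular $L$ is big for small $s$. Let $T=\theta+s\eta+dd^c\varphi$ be a positive current with minimal singularities in $L$, where $\theta\in a-b$ is basic. By Lemma~\ref{lem:av}, the basic current $S=\theta+s\beta+dd^c\Av\varphi$ is positive. Corollary~\ref{cor:fuj} gives $\mu$ and $E$ such that $\mu^*S\ge[E]$ and such that
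\[
a'=\mu^*(a-b+s\beta+\omega_0)-E
\]
is nef. Note that $a'\preceq\gamma+2\delta\beta$.

By Lemma~\ref{lem:lelong}, we also have $\mu^*T\ge[E]$. As $T$ has minimal singularities, the same holds for every closed positive current in $L$. Therefore
\[
\vol(L)\le\vol(\mu^*L-E)\le\int(a'+s\eta)^n=\binom nq s^r\big(a'^q+O(s)\big).
\]
The last error term is uniform, because $a'$ is nef and $a'\preceq a+\delta\beta+\omega_0$. So $a'^q\ge M-O(s)$, and we let $s\to0$.
\end{proof}

Put $w(t)=\vol_b(\gamma_t)$ and $\tau_+=\max(\tau,0)$. The function $w$ is nondecreasing, and $w(t)\ge(t-\tau)^q\beta^q>0$ for $t>\tau$. The next lemma is the orthogonality estimate of \cite{BDPP}, with the same proof.

\begin{lem}\label{lem:orth}
There is a constant $C$ with the following property. Let $0\le t\le\tau_++2$ and $0<s\le1$. If $a\preceq\gamma_t$ is a nef basic class on an invariant modification and $a^q\ge w(t)-s^2$, then $0\le(\gamma_t-a)\cdot a^{q-1}\le Cs$.
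\end{lem}

\begin{proof}
Choose $c$ such that $c\beta\pm\gamma_t$ is nef for all these $t$. Apply Lemma~\ref{lem:morse} to the nef classes $(1-s)a+s(\gamma_t+c\beta)$ and $sc\beta$. Their difference is $\preceq\gamma_t$, so
\[
w(t)\ge a^q+qs\,(\gamma_t-a)\cdot a^{q-1}-O(s^2).
\]
The error term is uniform, because $a$ and $\gamma_t+c\beta$ are nef and $\preceq2c\beta$.
\end{proof}

\subsection{Approximations with negligible discrepancy}
For big line bundles, approximations of the following kind were conjectured by Chi Li \cite{Li}. Passing to a relative canonical model to lower a discrepancy term is an idea from K-stability \cite{LX}.

\begin{prop}\label{prop:special}
Suppose that $w$ is differentiable at $t\in(\tau_+,\tau_++1)$. There are invariant modifications $X_m\to X$ and nef basic classes $a_m\preceq\gamma_{t+1/m}$ on $X_m$ such that, as $m\to\infty$,
\[
a_m^q\to w(t)\qquad\text{and}\qquad K_{X_m/X}\cdot a_m^{q-1}\to0 .
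\]
\end{prop}

\begin{proof}
Put $s=1/m$.

\smallskip
\emph{Step 1: a first approximation.} Choose an invariant modification $\pi:X'\to X$ and a nef basic class $\omega\preceq\gamma_t$ with $\omega^q>w(t)-s^2$. We may assume that the exceptional divisor has simple normal crossings.

With $E_0$ as in Lemma~\ref{lem:blow}, replace $\omega$ by $(1-\delta)\omega+\delta(t-\tau)(\beta-E_0)$, for small $\delta>0$. By Lemma~\ref{lem:av}(3), we may then take $\omega$ to be a transverse K\"ahler form. Write its class as $\pi^*\gamma'-E$, where $E$ is an exceptional $\R$-divisor and $\gamma'\preceq\gamma_t$. Increasing its coefficients slightly, we make $E$ rational.

The form $\omega+\pi^*\eta$ is K\"ahler, so $-E$ is $\pi$-ample. The closed positive current $T=\pi_*\omega$ lies in $\gamma'$ and satisfies $\pi^*T=\omega+[E]$.

\smallskip
\emph{Step 2: the relative canonical model.} Put
\[
\Delta=mE-\lfloor mE\rfloor,\qquad D=K_{X'/X}-\lfloor mE\rfloor=K_{X'/X}+\Delta-mE .
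\]
The pair $(X',\Delta)$ is klt and $-mE$ is $\pi$-ample. By \cite{BCHM}, the algebra $\bigoplus_k\pi_*\cO(kD)$ is finitely generated. Its $\operatorname{Proj}$ is a log canonical model $X^c$ over $X$.

Choose $l$ such that the invariant ideal $\fa=\pi_*\cO(lD)$ satisfies $\pi_*\cO(plD)=\fa^p$ for all $p$. Let $\mu:X_m\to X'$ be an invariant principalization of $\fa\cO_{X'}$, and write $\fa\cO_{X_m}=\cO(-l\Psi)$. Then $X_m$ maps to $X^c$, and $\Psi$ is pulled back from $X^c$. By the defining properties of log canonical models,
\begin{equation}\label{eq:exc}
\mu^*D+\Psi\ \text{ and }\ K_{X_m/X'}\ \text{ are exceptional over }X^c .
\end{equation}
Since $D\ge-mE$ and $-E$ is $\pi$-ample, we also have $0\le\Psi\le m\mu^*E$.

\smallskip
\emph{Step 3: the class $m\gamma'+\eta-\Psi$ is nef on $X_m$.} We use the induction from Siu's proof of the invariance of plurigenera \cite{Siu}. Choose an integral multiple $G$ of $E$ such that $jD-G$ is $\pi$-generated for $0\le j<l$. For $k=pl+j$, define the ideal
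\[
\fc_k=\fa^p\cdot\pi_*\cO(jD-G).
\]
For every divisorial valuation $v$, we have $v(\fc_k)=p\,v(\fa)+v(G)-j\,v(D)$ and $v(\fa)\ge-l\,v(D)$. Hence
\begin{equation}\label{eq:c}
v(\fc_{k+1})\ge v(\fc_k)-v(D).
\end{equation}

Let $T_0$ be a closed positive current on $X$ with the singularities of $\fb_0=\fc_0$, and let $\alpha_0$ be its class. Define inductively $\fb_{k+1}=\J(T_k+mT)$. By Lemma~\ref{lem:dem}, there is a closed positive current
\[
T_{k+1}\in\alpha_0+(k+1)(m\gamma'+\eta)
\]
with the singularities of $\fb_{k+1}$.

Let $A(v)>0$ denote the log discrepancy of $v$ for $(X',\Delta)$. The log discrepancy of $v$ for $X$ is $A(v)+v(K_{X'/X}+\Delta)$. So a germ $f$ lies in $\fb_{k+1}$ if and only if
\[
v(f)>v(\fb_k)-v(D)-A(v)\qquad\text{for all }v .
\]
By \eqref{eq:c} and induction, $\fc_k\subset\fb_k$. If $v$ is a prime divisor of $X'$, then $A(v)\le1$, and the condition forces $v(f)\ge v(\fb_k)-v(D)$. By induction, $\fb_k\subset\pi_*\cO(kD)$. For $k=pl$ we obtain
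\[
\fa^p\fc_0\subset\fb_k\subset\fa^p .
\]
Thus the pull-back of $T_k$ to $X_m$, minus $k[\Psi]$, is a positive current whose Lelong numbers are bounded independently of $k$. Divide by $k$. We get positive currents whose Lelong numbers tend uniformly to $0$, and whose classes tend to $m\gamma'+\eta-\Psi$. This class is therefore nef, by \cite{Dem92}.

\smallskip
\emph{Step 4: the estimate.} On $X_m$, put
\[
a=a_m=\gamma'+s\beta-s\Psi,\qquad b=\omega+s\beta .
\]
Then $a-b=\mu^*E-s\Psi$ is an effective invariant divisor, and $a$ is basic. By Step 3 and Lemma~\ref{lem:av}(3), $a$ is nef, because $\eta^h\le\beta$. Also $a\preceq\gamma_{t+s}$. Hence
\[
w(t)-s^2\le b^q\le a^q\le w(t+s),
\]
and $a_m^q\to w(t)$.

The classes $a$ and $\eta$ are pulled back from $X^c$. So a divisor which is exceptional over $X^c$ has zero intersection with $a^{q-1}$. By \eqref{eq:exc}, $a-b$ equals $s(K_{X_m/X}+\mu^*\Delta)$ modulo such divisors. Therefore
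\[
0\le s\,K_{X_m/X}\cdot a^{q-1}\le(a-b)\cdot a^{q-1}\le a^q-b^q .
\]
Lemma~\ref{lem:morse} gives $w(t-s)\ge\omega^q-qs\,\beta\cdot\omega^{q-1}$. Hence
\[
b^q\ge\omega^q+qs\,\beta\cdot\omega^{q-1}\ge2w(t)-w(t-s)-2s^2 .
\]
We conclude that
\[
K_{X_m/X}\cdot a^{q-1}\le\frac{w(t+s)-2w(t)+w(t-s)}{s}+2s .
\]
This tends to $0$, because $w$ is differentiable at $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The first assertion follows from the second, with $\lambda=1$ or $\lambda=0$. After rescaling $\beta$, we are in the setting of Section~\ref{sec:set}, and we must show that
\[
\tau\le-\kappa,\qquad\text{where }\ \kappa=\frac{\ep}{q(r+\lambda)} .
\]
As $w$ is monotone, it is differentiable at almost every $t\in(\tau_+,\tau_++1)$. Fix such a $t$, and take $a_m$ as in Proposition~\ref{prop:special}. By Lemma~\ref{lem:orth},
\[
(\gamma_{t+1/m}+K_{X_m/X})\cdot a_m^{q-1}\to w(t).
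\]
Proposition~\ref{prop:slope} then gives $q\kappa\,\beta\cdot a_m^{q-1}\le w(t)+o(1)$. For $0<\kappa'<\kappa$, Lemma~\ref{lem:morse} yields
\[
w(t+1/m-\kappa')\ge a_m^q-q\kappa'\beta\cdot a_m^{q-1}\ge\Big(1-\frac{\kappa'}\kappa\Big)w(t)-o(1).
\]
This is positive for large $m$, so $\tau\le t-\kappa'$. Letting $t\to\tau_+$ and $\kappa'\to\kappa$, we get $\tau\le\tau_+-\kappa$. This forces $\tau_+=0$ and $\tau\le-\kappa$.\qed

\section{The structure theorem for manifolds of general type}\label{sec:str}

We now prove Theorem~\ref{thm:str}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:av}, there are a transverse K\"ahler form $\beta$ and a basic singular transverse volume form, written $e^\varphi|dz|^2$ in transverse coordinates, such that
\begin{equation}\label{eq:phi}
dd^c\varphi\ge\beta .
\end{equation}

Let $\fg$ be the local system of (M2); we use the same letter for its fibre. Its flows are limits of holonomy maps. So they are holomorphic, and they preserve $\beta$ and $e^\varphi|dz|^2$. For the same reason, the closure of the image of the monodromy $\varrho:\pi_1(X)\to\Aut(\fg)$ contains all inner automorphisms.

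\subsection{The Lie algebra is semisimple}
The following is a variant of Demailly's argument in \cite{Dem02}.

\begin{lem}\label{lem:flat}
Let $V$ be a Hermitian flat vector bundle on $X$, and let $1\le k\le q$. Every holomorphic map $V\to\bigwedge^kN$ is zero.
\end{lem}

\begin{proof}
Contract $dz_1\wedge\dots\wedge dz_q$ with the images of a flat orthonormal frame of $V$. This gives local holomorphic horizontal $p$-forms $\theta_j$, with $p=q-k$. The form
\[
\Xi=e^\varphi\sum_j i^{p^2}\theta_j\wedge\bar\theta_j
\]
is globally defined and has bounded coefficients.

If $\varphi$ is smooth, then $dd^c\Xi-dd^c\varphi\wedge\Xi$ is a positive multiple of $\sum i^{(p+1)^2}\theta_j'\wedge\bar\theta_j'$, where $\theta'_j=\partial\theta_j+\partial\varphi\wedge\theta_j$. By \eqref{eq:phi} and local regularization, we get in general
\[
dd^c\Xi\wedge\eta^{n-p-1}\ge\beta\wedge\Xi\wedge\eta^{n-p-1}.
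\]
The left side has integral zero. Since $p<q$, this forces all $\theta_j$ to vanish.
\end{proof}

\begin{prop}
The Lie algebra $\fg$ is semisimple and has no compact factor.
\end{prop}

\begin{proof}
Suppose that the radical is nonzero. The last nonzero term of its derived series is an abelian ideal $\fa$, invariant under monodromy. Let $k$ be its dimension. We work in a local leaf space, near a point $x$ where the real span and the complex span of the values of $\fa$ both have locally constant dimension.

First, evaluation at $x$ is injective on $\fa$. Let $\xi\in\fa$ vanish at $x$, and let $O$ be the real span at $x$. By constancy of the rank, the skew-symmetric endomorphism $\nabla\xi(x)$ has image in $O$. It kills $O$, because $\fa$ is abelian. So it is zero, and the Killing field $\xi$ vanishes.

Next, the complex span has dimension $k$. Otherwise, there are holomorphic coordinates $(z_1,\dots,z_l,w)$, with $l<k$, in which $l$ of the fields generate the real translations in $z$. A further field generates $z\mapsto z+tf(w)$, with $f$ holomorphic and $\operatorname{Im}f\ne0$. These flows have Jacobian $1$, so they preserve $\varphi$. For fixed $w$, the function $\varphi$ is then constant along the complex lines with direction $\operatorname{Im}f(w)$. This contradicts \eqref{eq:phi}.

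So the map $\det\fa\otimes\cO_X\to\bigwedge^kN$ is nonzero. A flat line bundle on a compact K\"ahler manifold has a Hermitian flat metric, so this contradicts Lemma~\ref{lem:flat}. Hence $\fg$ is semisimple.

The Killing form makes the sum of the compact factors into a Hermitian flat bundle. Its evaluation map to $N$ is zero by Lemma~\ref{lem:flat}, so there are no compact factors.
\end{proof}

If $\fg=0$, the leaves are closed by (M2), and we go directly to Section~\ref{sec:end}. Assume $\fg\neq0$.

\subsection{The map to a symmetric domain}
Let $\D$ be the symmetric space of Cartan involutions of $\fg$. By Corlette's theorem \cite{Cor}, there is a $\varrho$-equivariant map $h:\tilde X\to\D$ which is harmonic for a K\"ahler form $\eta$. Write $\fg=\fk\oplus\fp$ for the Cartan decomposition at $h(x)$.

We use the Siu--Sampson theorem, in the form given in \cite{CT}. It says that $h$ is pluriharmonic, that $\partial h$ is holomorphic for a natural holomorphic structure on $h^*T\D\otimes\C$, and that $A=\partial h(T^{1,0}_x)$ is an abelian subspace of $\fp_\C$.

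\smallskip
\emph{The map $h$ is constant on the leaves.} The formula $|\xi(x)|^2+|\nabla\xi(x)|^2$ defines an inner product on $\fg$ which is constant along the leaves. The space $\D$ is a closed totally geodesic submanifold of the space of inner products. Projecting to it gives an equivariant map $h_0:\tilde X\to\D$ which is constant on the leaves.

Being pluriharmonic, $h$ is harmonic for every metric $\eta+R\beta$, and so minimizes the energy among equivariant maps. As $R\to\infty$, this energy is a positive constant times $R^q$ times the leafwise energy, plus $O(R^{q-1})$. Comparing with $h_0$ shows that the leafwise energy of $h$ is zero.

It follows that $h$ is equivariant under the holonomy pseudogroup, hence under $\fg$. So the composition
\begin{equation}\label{eq:ev}
\fg\longrightarrow N_x\xrightarrow{\ dh\ }T_{h(x)}\D
\end{equation}
is surjective, with kernel $\fk$.

\smallskip
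\emph{The map $h$ is holomorphic.} Since $h$ is a submersion, $A+\bar A=\fp_\C$. The intersection $A\cap\bar A$ commutes with $\fp_\C$, so it is zero. Hence $\ker dh=\ker\partial h$, and this is a holomorphic subbundle. Locally, $h$ is therefore holomorphic for a complex structure on an open subset of $\D$. This structure is invariant under $\fg$, because $\fg$ acts holomorphically.

Thus $\D$ is Hermitian symmetric, and the local structure is one of its finitely many invariant complex structures. Since $\tilde X$ is connected, it is the same everywhere. By equivariance, $\varrho$ preserves it.

\smallskip
\emph{The fields in $\fk$ vanish at $x$.} Take transverse coordinates $(z,w)$ with $h=z$. Let $\xi_j(z)$ be a smooth basis of the algebra $\fk$ at $z$, orthonormal for minus the Killing form. By \eqref{eq:ev}, along the fibre over $z$ the field $\xi_j(z)$ is tangent to that fibre.

Let $\theta_j$ be the contraction of $dz\wedge dw$ with $\xi_j$, and define $\Xi$ as in Lemma~\ref{lem:flat}, with $p=q-1$. This form descends to $X$. It is divisible by the volume form of $\D$, so $dd^c\Xi$ involves only derivatives in $w$. The $\theta_j$ are holomorphic in $w$. The proof of Lemma~\ref{lem:flat} therefore applies, and gives $\theta_j=0$.

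\smallskip
By \eqref{eq:ev}, the image $P$ of $\fg$ in $N$ is now a real subbundle which $dh$ maps isomorphically onto $h^*T\D$. We check that $P$ is complex. Take $\xi\in\fk$ inducing the complex structure on $\fp$. This field vanishes along the fibre of $h$ through $x$. Its linearization at $x$ is a complex linear endomorphism of $N_x$, which kills $\ker dh$ and maps $P_x$ onto itself. Its image is $P_x$, so $P_x$ is a complex subspace.

Consequently $P$ is the image of the holomorphic map $\fg\otimes\cO_X\to N$, and it is a holomorphic subbundle.

\subsection{End of the proof of Theorem~\ref{thm:str}}\label{sec:end}
If $\fg=0$, put $P=0$ and let $\D$ be a point. By (M2), the inverse image of $P$ in $T_X$ defines a regular holomorphic foliation $\mathcal G$, whose leaves are the leaf closures of $\F$. The quotient metric on $N/P$ is invariant under $\fg$, so $\mathcal G$ is Riemannian. Its leaves are compact. Hence its leaf space $Y$ is a compact complex orbifold, and $f:X\to Y$ is a submersion of orbifolds \cite[Chapter 3]{Mol}.

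If $Y$ is not a point, apply Lemma~\ref{lem:av} and Theorem~\ref{thm:main} to $\mathcal G$. They show that $Y$ is K\"ahler, and that its canonical class contains a K\"ahler current. This proves (1).

Since $N=P\oplus\ker dh$, the map $(f,h)$ is a submersion with kernel $T_\F$. This proves (2).

Finally, if $\pi_1(X)$ is amenable, then so is the closure of the image of $\varrho$. It cannot contain a noncompact semisimple group. So $\D$ is a point, and all leaves are compact.\qed

\end{document}
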